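\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\textbf{A short proof of a bound for the strong clique index}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{strong clique index} of a graph $G$ is the clique number $\omega(L(G)^2)$ of the square of its line graph. Kumar, Mohar and Pragada (2026) showed that a bipartite subgraph of Ore-degree $\sigma$ whose edges form a clique in $L(G)^2$ has at most $\frac{620}{1987}\sigma^2$ edges. Using a theorem of Faron and Postle, they deduced that $\omega(L(G)^2)\le\frac{2607}{1987}\Delta(G)^2$. We give a short, self-contained proof of both statements, with the smaller constants $\frac{25}{81}$ and $\frac{106}{81}$. The proof needs no induction and no numerical certificate, and it replaces the theorem of Faron and Postle by a single averaging step.
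\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $e(H)$ denotes the number of edges of a graph $H$. The square $L(G)^2$ of the line graph of $G$ has vertex set $E(G)$, two distinct edges being adjacent if they share an end or are joined by an edge of $G$. We call a subgraph $H$ of $G$ a \emph{strong clique} of $G$ if $E(H)$ is a clique in $L(G)^2$. The largest number of edges in a strong clique is the \emph{strong clique index} $\omega(L(G)^2)$.

\subsection{Strong clique index}

Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $L(G)^2$ can always be colored with $\frac54\Delta(G)^2$ colors; see Cranston's survey \cite{Cranston} for the history. The corresponding statement for cliques was proposed in 1990, and balanced blow-ups of $C_5$ attain equality in it.

\begin{conjecture}[Faudree--Gy\'arf\'as--Schelp--Tuza \cite{FGST}]\label{conj:FGST}
Every graph $G$ satisfies
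\[\omega(L(G)^2)\le\frac54\Delta(G)^2.\]
\end{conjecture}

\'Sleszy\'nska-Nowak \cite{Nowak} obtained the coefficient $\frac32$, and Faron and Postle \cite{FP} lowered it to $\frac43$. The latter authors work with the \emph{Ore-degree} of a subgraph $H$ of $G$,
\[
\sigma_G(H):=\max_{xy\in E(H)}\bigl(\deg_G(x)+\deg_G(y)\bigr),
\]
which is taken to be $0$ if $H$ has no edges. They proved that Conjecture \ref{conj:FGST} follows from the next statement, in which $G$ itself need not be bipartite.

\begin{conjecture}[\cite{FP}]\label{conj:FP}
Every bipartite strong clique $H$ of a graph $G$ satisfies
\[e(H)\le\frac14\,\sigma_G(H)^2.\]
\end{conjecture}

More generally, their reduction \cite{FP} turns a coefficient $\beta\in[\frac14,\frac13]$ in Conjecture \ref{conj:FP} into the coefficient $1+\beta$ in Conjecture \ref{conj:FGST}. They established the case $\beta=\frac13$, and Kumar, Mohar and Pragada improved on it as follows.

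\begin{theorem}[\cite{KMP}]\label{thm:KMP}
Every bipartite strong clique $H$ of a graph $G$ satisfies $e(H)\le\frac{620}{1987}\,\sigma_G(H)^2$. Consequently, every graph $G$ satisfies $\omega(L(G)^2)\le\frac{2607}{1987}\,\Delta(G)^2$.
\end{theorem}

The first assertion is proved in \cite{KMP} by an induction that leads to a quartic polynomial, whose nonnegativity is certified by a decomposition with twelve- and thirteen-digit coefficients. The second also relies on the reduction in \cite{FP}, which is proved by a two-variable optimization with several cases.

In a recent preprint, Lu, Qiao, Ying and Song \cite{LQYS} prove Conjecture \ref{conj:FGST}, even for multigraphs, by an extension of the flag algebra method. Their sharp bound supersedes the second assertion of Theorem \ref{thm:KMP}, at the price of a much longer argument. It is a bound in terms of the maximum degree and does not contain the first assertion.

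\subsection{A shorter proof}

We prove both assertions from scratch, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Every bipartite strong clique $H$ of a graph $G$ satisfies
\[e(H)\le\frac{25}{81}\,\sigma_G(H)^2.\]
\end{theorem}

\begin{corollary}\label{cor:main}
Every graph $G$ satisfies
\[\omega(L(G)^2)\le\frac{106}{81}\,\Delta(G)^2.\]
\end{corollary}

Since $\frac{25}{81}<0.31<\frac{620}{1987}$ and $\frac{106}{81}<1.31<\frac{2607}{1987}$, these results imply Theorem \ref{thm:KMP}.

As in \cite{Nowak, FP, KMP}, we take a vertex $v$ of maximum degree in $H$ and study the graph $F$ formed by the edges of $H$ that miss $N_G(v)$. The numbers $h_x$ and $f_x$ below, and the double count involving them, come from \cite{KMP}, where the degrees in $F$ are bounded by $\Delta(H)$. The new point is to keep $k=\Delta(F)$ as a parameter. If $k$ is small, then the neighbors of $v$ must spend many edges outside $H$ to reach $F$. If $k$ is close to the Ore-degree of $F$, then $F$ has few edges. This trade-off leaves so much room that two applications of one inequality replace both the induction and the quartic.

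For the corollary, we use the two bipartite subgraphs that Faron and Postle attach to an edge of $H$. They choose this edge extremally. We average over all edges instead, and the case analysis disappears. Theorem \ref{thm:main} is proved in Section \ref{sec:theorem} and Corollary \ref{cor:main} in Section \ref{sec:corollary}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:theorem}

By adding isolated vertices, we regard every strong clique of $G$ as a spanning subgraph of $G$. We begin with an observation from \cite{FP}.

\begin{lemma}\label{lem:delete}
Let $H$ be a strong clique of $G$, let $v\in V(G)$, and put $F:=H-N_G(v)$.
\begin{enumerate}
\item[$(i)$] For every $a\in N_H(v)$, every edge of $F$ has an end in $N_G(a)$.
\item[$(ii)$] $F$ is a strong clique of $G-N_G(v)$, with Ore-degree at most $\sigma_G(H)-\deg_H(v)$ in that graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $xy\in E(F)$ and $a\in N_H(v)$. Neither $x$ nor $y$ is adjacent to $v$. So the edges $xy$ and $va$ are disjoint, and an edge of $G$ joining them must be $ax$ or $ay$. This proves $(i)$. It also shows that deleting $N_G(v)$ lowers the degree sum of $x$ and $y$ by at least $\deg_H(v)$. An edge of $G$ that joins two edges of $F$ survives the deletion, and $(ii)$ follows.
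\end{proof}

The next lemma contains all the counting needed for the theorem.

\begin{lemma}\label{lem:count}
Let $H$ be a bipartite strong clique of $G$, and let $v$ be a vertex with $\deg_H(v)=\Delta(H)\ge1$. Put
\[
d:=\Delta(H),\qquad s:=\sigma_G(H)-d,\qquad A:=N_H(v),\qquad F:=H-N_G(v),\qquad k:=\Delta(F),
\]
and let $h$ be the number of edges of $H$ with an end in $A$. Then
\[
e(H)\le ds+\frac12\sqrt{\frac kd\,h\,e(F)}.
\]
\end{lemma}

\begin{proof}
Let $X\cup Y$ be a bipartition of $H$ with $v\in X$, so that $A\subseteq Y$. Let
\[r:=\sum_{a\in A}|N_G(a)\setminus N_H(a)|.\]
Then $h+r=\sum_{a\in A}\deg_G(a)\le d\,(\sigma_G(H)-\deg_G(v))$. Every edge of $H$ outside $F$ has an end in $A$ or in $N_G(v)\setminus A$, and hence
\begin{equation}\label{eq:first}
e(H)\le h+d\,(\deg_G(v)-d)+e(F)\le ds+e(F)-r.
\end{equation}
If $k=0$ we are done, so let $k\ge1$.

For $x\in X$, let $h_x:=|N_H(x)\cap A|$ and let $f_x$ be the number of edges of $F$ at $x$. Then
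\[
\sum_{x\in X}h_x=h,\qquad \sum_{x\in X}f_x=e(F),\qquad h_x+f_x\le d.
\]
Consider the pairs $(a,xy)$ with $a\in A$, $xy\in E(F)$, $x\in X$ and $ax\notin E(H)$. There are $\sum_{x}f_x(d-h_x)$ of them. In such a pair we also have $ay\notin E(H)$, because $a,y\in Y$. By Lemma \ref{lem:delete}$(i)$, the edge $xy$ therefore has an end in $N_G(a)\setminus N_H(a)$. Each vertex lies on at most $k$ edges of $F$, so there are at most $kr$ pairs. Thus $r\ge\frac1k\sum_x f_x(d-h_x)$, and \eqref{eq:first} gives
\begin{equation}\label{eq:second}
e(H)\le ds+\sum_{x\in X}t_x,\qquad\text{where}\quad t_x:=f_x\left(1-\frac{d-h_x}{k}\right).
\end{equation}
From $k\le d$ and from $d-h_x\ge f_x$ we get, respectively,
\[
t_x\le\frac{h_xf_x}{d}\qquad\text{and}\qquad t_x\le f_x\left(1-\frac{f_x}{k}\right)\le\frac k4.
\]
So $t_x$ is at most the geometric mean $\frac12\sqrt{k\,h_xf_x/d}$ of these two bounds. Since $\sum_x\sqrt{h_xf_x}\le\sqrt{h\,e(F)}$ by the Cauchy--Schwarz inequality, the lemma follows from \eqref{eq:second}.
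\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $H$ has an edge. Keep the notation of Lemma \ref{lem:count} and write $\sigma:=\sigma_G(H)=d+s$. As $k\le d$ and $h+e(F)\le e(H)$, the lemma gives $e(H)\le ds+\frac14e(H)$, that is,
\begin{equation}\label{eq:rough}
e(H)\le\frac43\,\Delta(H)\bigl(\sigma_G(H)-\Delta(H)\bigr).
\end{equation}
This holds for every bipartite strong clique of every graph, trivially so if it has no edges. By Lemma \ref{lem:delete}$(ii)$, we may apply it to $F$ in $G-N_G(v)$ and obtain $e(F)\le\frac43k(s-k)$.

We now use Lemma \ref{lem:count} a second time. We have $h\le d^2$, and the AM--GM inequality gives $k^2(s-k)\le\frac4{27}s^3$ and $ds\le\frac14\sigma^2$. Hence
\[
\frac14\cdot\frac kd\,h\,e(F)\le\frac13\,d\,k^2(s-k)\le\frac4{81}\,ds^3\le\left(\frac{s\sigma}{9}\right)^2,
\]
and therefore
\[
e(H)\le ds+\frac{s\sigma}{9}=s\left(\frac{10}{9}\sigma-s\right)\le\frac{25}{81}\,\sigma^2.\qedhere
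\]
\end{proof}

\section{Proof of Corollary \ref{cor:main}}\label{sec:corollary}

\begin{proof}
Let $H$ be a strong clique of $G$ with $m\ge1$ edges. Write $\Delta:=\Delta(G)$ and $\beta:=\frac{25}{81}$, and for $u\in V(G)$ put
\[
d_u:=\deg_H(u),\qquad w_u:=\sum_{z\in N_G(u)}d_z.
\]
Fix $uv\in E(H)$ and let $K:=N_G(u)\cup N_G(v)$. By Lemma \ref{lem:delete}$(i)$, every edge of $H$ has an end in $K$. Let $H_u$ consist of the edges of $H$ between $K\setminus N_G(u)$ and $V(G)\setminus K$, and define $H_v$ in the same way. Then $H_u$ is a bipartite subgraph of $H-N_G(u)$, so Lemma \ref{lem:delete}$(ii)$ and Theorem \ref{thm:main} give $e(H_u)\le\beta(2\Delta-d_u)^2$. Likewise $e(H_v)\le\beta(2\Delta-d_v)^2$.

The sum $w_u+w_v$ counts every edge of $H$ at least once. An edge that is counted only once has one end outside $K$ and the other in exactly one of $N_G(u)$ and $N_G(v)$, so it lies in $H_u$ or $H_v$. Thus
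\[
2m\le w_u+\beta(2\Delta-d_u)^2+w_v+\beta(2\Delta-d_v)^2.
\]
We sum this over all $uv\in E(H)$. Since
\[
\sum_{u}d_uw_u=\sum_{uz\in E(G)}2d_ud_z\le\sum_{uz\in E(G)}(d_u^2+d_z^2)\le\Delta\sum_ud_u^2,
\]
the result is
\[
2m^2\le\sum_u d_u\,p(d_u),\qquad\text{where}\quad p(t):=\Delta t+\beta(2\Delta-t)^2.
\]
The function $p$ is convex, with $p(0)=4\beta\Delta^2\le(1+\beta)\Delta^2=p(\Delta)$. Hence $p(d_u)\le(1+\beta)\Delta^2$ for every $u$. As $\sum_ud_u=2m$, we conclude that $m\le(1+\beta)\Delta^2=\frac{106}{81}\Delta^2$.
\end{proof}

The same argument works for any $\beta\le\frac13$ that is a valid coefficient in Theorem \ref{thm:main}. In particular, it gives a short proof of the fact, due to Faron and Postle, that Conjecture \ref{conj:FP} implies Conjecture \ref{conj:FGST}.

\end{document}
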